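\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathbb{G}}
\newcommand{\cGh}{\widehat{\mathbb{G}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irred}{\operatorname{Irred}}
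\newcommand{\bl}{\operatorname{bl}}
\newcommand{\bnd}{\operatorname{bnd}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\veps}{\varepsilon}
\newcommand{\epsh}{\widehat{\epsilon}}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\poisson}{\mathrm{H}^{\infty}(\widehat{\mathbb{G}},\mu)}

\begin{document}

\begin{center}
{\LARGE\bf Poisson boundary of $\widehat{A_u(F)}$\\[4pt] for arbitrary generating measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every $F$ and every generating probability measure, we show that the Poisson boundary of the dual of $A_u(F)$ is a field of ITPFI factors over the Poisson boundary of the underlying classical random walk. The base of this field is the space of infinite words if the measure has finite entropy, or if its tail is $o(\log\log\log t/\log t)$. For every $F$, the last statement fails when $o$ is replaced by $O$.
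\end{abstract}

\section{Introduction and statement of main results}

The bounded harmonic elements of a random walk on a discrete quantum group form a von Neumann algebra, called its Poisson boundary. This notion is due to Izumi \cite{Iz}, who computed it for the dual of $\SU_q(2)$. The duals of $\SU_q(n)$ and of general $q$-deformations were treated in \cite{INT} and \cite{To}, and the dual of $A_o(F)$ in \cite{VVo}. In these cases, the Markov chain induced on the irreducible representations has no non-constant bounded harmonic functions.

The irreducible representations of $A_u(F)$ are labeled by words in two letters, and the induced Markov chain converges to an infinite word. Vaes and Vander Vennet \cite[Theorem 1.3]{VV} proved that the Poisson boundary of the dual of $A_u(F)$ is a field of ITPFI factors over the space $\partial I$ of infinite words. They make two assumptions. The measure $\mu$ driving the walk is finitely supported, so that the results of \cite{PW} on trees apply. The matrix $F$ is not a multiple of a unitary $2 \times 2$ matrix, so that certain intertwiners commute up to an exponentially small error. Malacarne and Neshveyev \cite{MN} computed the Martin boundary under the same two assumptions, and the topological boundary of \cite{VV} was studied further in \cite{HHN,AV}. We know of no identification of the Poisson boundary in the literature that dispenses with either assumption.

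More is known for free groups. The space of ends is the Poisson boundary if $\mu$ has finite entropy and finite logarithmic moment \cite{Ka}, and finite entropy alone suffices \cite{CFFT}. On a free semigroup, either condition suffices (see \cite{FT}, where the case of a finite logarithmic moment is attributed to Forghani and Kaimanovich). Chawla and Frisch \cite{CF} showed that in both settings some condition on $\mu$ is needed.

We describe the Poisson boundary of the dual of $A_u(F)$ for all $F$ and all generating $\mu$. The fibers are always those of \cite{VV}. The base is the Poisson boundary of the classical Markov chain. It can be larger than $\partial I$, and we determine exactly which bounds on the tail of $\mu$ force it to be $\partial I$. To state this, we recall the setting, with the conventions of \cite{VV}.

Let $\cG$ be a compact quantum group. For $x \in \Irred(\cG)$, fix a representative $U^x$ acting on $H_x$. The adjoint action $A \mapsto U^x(A \ot 1)(U^x)^*$ of $\cG$ on $\cL(H_x)$ has a unique invariant state $\psi_x = \Tr(Q_x \, \cdot \,)/d(x)$, where $d(x) = \Tr(Q_x) = \Tr(Q_x^{-1})$ is the quantum dimension. The dual of $\cG$ is given by $\ell^\infty(\cGh) = \prod_x \cL(H_x)$, with minimal central projections $p_x$, co-unit $\epsh$ and comultiplication $\deh$. The latter satisfies $\deh(a)(p_x \ot p_y) V = V a p_z$ for every intertwiner $V : H_z \to H_x \ot H_y$. A probability measure $\mu$ on $\Irred(\cG)$ gives the Markov operator
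$$P_\mu = \sum_y \mu(y) \, (\id \ot \psi_y)\deh \; .$$
Its restriction to the center defines a Markov chain on $\Irred(\cG)$, the \emph{classical random walk}. One calls $\mu$ \emph{generating} if this chain is irreducible.

\begin{definition}[Izumi \cite{Iz}]
For a generating $\mu$, the \emph{Poisson boundary} is the space
$$\poisson = \{a \in \ell^\infty(\cGh) \mid P_\mu(a) = a\} \quad\text{with product}\quad a \cdot a' = \lim_n P_\mu^n(aa') \; .$$
It is a von Neumann algebra on which $\epsh$ is a faithful normal state. The comultiplication restricts to an action $\al_{\cGh}$ of $\cGh$ on it, and the adjoint action restricts to an action $\al_\cG$ of $\cG$.
\end{definition}

Let $n \geq 2$ and $F \in \GL(n,\C)$. The quantum group $\cG = A_u(F)$ of \cite{VDW} is universally generated by an $n$-dimensional representation $U$ such that $U$ and $F \overline{U} F^{-1}$ are unitary. By \cite[Th\'eor\`eme 1]{Ba}, $\Irred(\cG)$ is the set $I$ of finite words in the letters $\al,\be$, with empty word $\eps$, and
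$$x \ot y \cong \bigoplus_{x = x_0 \overline{u}, \; y = u y_0} x_0 y_0 \; .$$
Here $\overline{u}$ is obtained by reversing $u$ and exchanging the two letters. For $z \subset x \ot y$, we fix an isometric intertwiner $V(x \ot y,z) : H_z \to H_x \ot H_y$. It is unique up to a phase.

We write $xy = x \ot y$ if $y$ begins with the last letter of $x$. Cutting a word between all pairs of equal adjacent letters decomposes it into alternating words, its \emph{blocks}. Let $\bl(x)$ be the number of blocks of $x$ and $|x|$ its length. Let $\partial_0 I \subset \partial I$ be the set of infinite words with infinitely many blocks. To $\xi \in \partial_0 I$ with blocks $\xi_1,\xi_2,\ldots$ is associated the ITPFI factor
$$(M_\xi,\om_\xi) = \bigotimes_{k=1}^\infty \bigl(\cL(H_{\xi_k}),\psi_{\xi_k}\bigr) \; .$$

Denote by $(B,\eta)$ the Poisson boundary of the classical random walk started in $\eps$. In Section \ref{sec.classical} we show, for every generating $\mu$, that this walk converges almost surely to a point of $\partial_0 I$, whose law $\nu_\eps$ is non-atomic. This gives a quotient map
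$$\pi : (B,\eta) \to (\partial I,\nu_\eps) \; .$$
We also show that words can be put in front of points of $B$: if $\pi(b)$ begins with the last letter of $w$, there is a point $wb \in B$, defined for almost every such $b$, with $\pi(wb) = w \pi(b)$. In particular, $M_{\pi(wb)} = \cL(H_w) \ot M_{\pi(b)}$.

\begin{theorem}\label{thm.main}
Let $F \in \GL(n,\C)$ be arbitrary, put $\cG = A_u(F)$, and let $\mu$ be any generating probability measure on $I$. Put
$$(M,\om_\infty) = \int_B^\oplus (M_{\pi(b)},\om_{\pi(b)}) \; d\eta(b) \; .$$
There is a unique action $\be_{\cGh} : M \to \ell^\infty(\cGh) \ovt M$ such that
\begin{equation}\label{eq.action}
\be_{\cGh}(m)_{x,yb} = \sum_{s \subset x \ot y} \bigl(V(x \ot y,s) \ot 1\bigr) \, m_{sb} \, \bigl(V(x \ot y,s)^* \ot 1\bigr)
\end{equation}
whenever $|y| > |x|$, for almost every $b$ such that $\pi(b)$ begins with the last letter of $y$. The Poisson integral
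$$\Theta_\mu = (\id \ot \om_\infty)\be_{\cGh} : M \to \poisson$$
is a $*$-isomorphism that intertwines $\be_{\cGh}$ with $\al_{\cGh}$. It also intertwines the fiberwise infinite tensor product $\be_\cG$ of the adjoint actions with $\al_\cG$.
\end{theorem}

If $\pi$ is an isomorphism, this is the conclusion of \cite[Theorem 1.3]{VV}. Our second result says when that happens.

\begin{definition}
A probability measure $\sigma$ on $\N$ is \emph{tame} if independent random variables $\lambda_1,\lambda_2,\ldots$ with law $\sigma$ satisfy
$$\liminf_n \frac{1}{n} \log \bigl(1+\max_{i \leq n} \lambda_i\bigr) = 0 \quad\text{almost surely.}$$
\end{definition}

By the zero-one law, this lower limit is almost surely constant for every $\sigma$.

\begin{theorem}\label{thm.base}
Let $F \in \GL(n,\C)$ be arbitrary.
\begin{enumerate}
\item[(1)] Let $\mu$ be generating. If the law of $\bl(x)$ under $\mu$ has finite entropy or is tame, then $\pi$ is an isomorphism.
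\item[(2)] If $\sigma$ is not tame, there is a generating $\mu$ with $\mu\{x \mid |x| > t\} \leq \sigma(t,\infty)$ for all $t \geq 1$, for which $\pi$ is not an isomorphism.
\end{enumerate}
\end{theorem}

We have $\bl(x) \leq |x|$, and a measure on $\N$ with finite logarithmic moment has finite entropy. Together with Lemma \ref{lem.tame}, this gives the following.

\begin{corollary}
For every $F$, the Poisson integral identifies $\poisson$ with $\int_{\partial I}^\oplus M_\xi \, d\nu_\eps(\xi)$ whenever the generating measure $\mu$ satisfies one of the conditions
$$-\sum_x \mu(x) \log \mu(x) < \infty \; , \qquad \sum_x \mu(x) \log(1+|x|) < \infty \; , \qquad \mu\{|x| > t\} = o\Bigl(\frac{\log\log\log t}{\log t}\Bigr) \; .$$
For every $F$, this identification fails for some generating $\mu$ with tail $O(\log\log\log t/\log t)$. Such a $\mu$ satisfies $\sum_x \mu(x) \log^p(1+|x|) < \infty$ for all $0<p<1$.
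\end{corollary}

All proofs start from one estimate, Lemma \ref{lem.exit}, which is uniform in $F$ and $\mu$: a walk started in $w \ot v$ leaves the tensor factor $w$ untouched forever with probability at least $1 - 1/d(v)$. It takes the place of both \cite{PW} and the approximate intertwining relations of \cite{VV}.

\subsection*{Further notations and terminology}

We take $U^x$ to be the tensor product of the representations given by the blocks of $x$. Thus $H_{xy} = H_x \ot H_y$ and $\psi_{xy} = \psi_x \ot \psi_y$ when $xy = x \ot y$. For $V = V(x \ot y,z)$ we have $(Q_x \ot Q_y)V = V Q_z$, and so
\begin{equation}\label{eq.trace}
(\psi_x \ot \psi_y)(V A V^*) = \frac{d(z)}{d(x)d(y)} \, \psi_z(A) \; .
\end{equation}
Write $d(\al) = q + q^{-1}$ with $0 < q \leq 1$. The case excluded in \cite{VV} is $q=1$. A block of length $m$ has quantum dimension $q^m + q^{m-2} + \cdots + q^{-m}$, which increases with $m$ and is at least $m+1$. Hence
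\begin{equation}\label{eq.dim}
d(x) \geq |x|+1 \; , \qquad \min\bigl(d(xu),d(ux)\bigr) \geq 2^{\bl(u)-1} \, d(x) \; .
\end{equation}
As in \cite{VV}, $[x]_r$ consists of the first $r$ letters of a finite or infinite word $x$, and $x = [x]_r [x]^r$. The sets of finite and infinite words beginning with $u$ are $uI$ and $u \partial I$. If $w \neq \eps$ has last letter $c$, we put $I_w = wcI$. This is the set of words $w \ot v$ with $v \neq \eps$.

\section{The classical random walk on $\Irred(\cG)$}\label{sec.classical}

Fix $F$ and a generating $\mu$. By \eqref{eq.trace}, the classical random walk $(X_n)$ can be realized as follows. At step $n$, draw an increment $Y_n$ with law $\mu$, independently of the past. Then choose $X_n \subset X_{n-1} \ot Y_n$ with probability $d(X_n)/(d(X_{n-1})d(Y_n))$. A \emph{trajectory} records both the positions and the increments. We write $\bP_x$ and $\bE_x$ when $X_0 = x$.

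Step $n$ cancels the last $K_n$ letters of $X_{n-1}$ against the first $K_n$ letters of $Y_n$, for some $K_n \geq 0$. The components of $x_0 \overline{u} \ot u y_0$ in which all of $u$ is cancelled have total dimension $d(x_0)d(y_0)$. So \eqref{eq.dim} gives
\begin{equation}\label{eq.cancel}
\bP(K_n \geq r \mid \text{the past and } Y_n) \leq 2^{1-\bl([Y_n]_r)} \quad\text{for}\;\; 1 \leq r \leq |Y_n| \; .
\end{equation}

\begin{lemma}\label{lem.reach}
For every $u \in I$, there are $N \in \N$ and $\delta > 0$ such that
$$\bP_x(X_i \in xI \text{ for all } i \leq N, \text{ and } X_N = xu) \geq \delta \quad\text{for all}\;\; x \in I \; .$$
\end{lemma}
\begin{proof}
Take $\eps = u_0,u_1,\ldots,u_N = u$ with $u_i \subset u_{i-1} \ot y_i$ and $\mu(y_i) > 0$. The fusion rules give $xu_i \subset xu_{i-1} \ot y_i$. By Frobenius reciprocity, $d(xu_{i-1}) \leq d(xu_i) d(y_i)$. So we can take $\delta = \prod_i \mu(y_i) d(y_i)^{-2}$.
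\end{proof}

\begin{lemma}\label{lem.exit}
If $c$ is a letter and $v \in cI$, then $\bP_v(X_n \notin cI \text{ for some } n) \leq 1/d(v)$.
\end{lemma}
\begin{proof}
Put $f = 1/d$ on $cI$ and $f = 1$ elsewhere. It suffices to prove that
$$\sum_{z \subset v \ot y} \frac{d(z)}{d(v)d(y)} \, f(z) \leq \frac{1}{d(v)} \quad\text{for all}\;\; v \in cI , \; y \in I \; ,$$
because $f(X_n)$, stopped on leaving $cI$, is then a supermartingale.

There are at most $|y|+1 \leq d(y)$ terms. If all $z \subset v \ot y$ lie in $cI$, each term equals $1/(d(v)d(y))$ and we are done. Otherwise, $v$ can be cancelled entirely and $y = \overline{v} y_0$, where $y_0$ is empty or begins with $\overline{c}$. Since $\overline{v}$ ends with $\overline{c}$, we get $d(y) = d(v) d(y_0)$. The components of $v \ot y$ are $y_0$ and $|v|$ words in $cI$. The sum is therefore
$$\frac{|v|}{d(v)d(y)} + \frac{1}{d(v)^2} \leq \frac{|v|+1}{d(v)^2} \leq \frac{1}{d(v)} \; .$$
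\end{proof}

Let $w \neq \eps$ have last letter $c$. We say that step $n$ \emph{spares} $w$ if $X_{n-1},X_n \in I_w$ and no letter of the prefix $w$ of $X_{n-1}$ is cancelled. Equivalently, $X_{n-1} = wv$ and $X_n = wv'$ with $v,v' \in cI$ and $v' \subset v \ot Y_n$.

\begin{lemma}\label{lem.spare}
Let $v \in cI$. Putting $w$ in front of all positions is a probability preserving bijection from the trajectories that start in $v$ and stay in $cI$ onto the trajectories that start in $wv$ and all of whose steps spare $w$. This holds for finite and for infinite trajectories. In particular,
$$\bP_{wv}(\text{all steps spare } w) \geq 1 - 1/d(v) \geq 1/2 \; .$$
\end{lemma}
\begin{proof}
We have $d(wv')/d(wv) = d(v')/d(v)$ for all $v,v' \in cI$. Now use Lemma \ref{lem.exit}.
\end{proof}

\begin{proposition}\label{prop.conv}
Almost surely, $X_n$ converges to a point $X_\infty \in \partial_0 I$, and whenever $X_\infty = w \ot \xi$, all but finitely many steps spare $w$. The law $\nu_x$ of $X_\infty$ under $\bP_x$ is non-atomic. Almost surely, every finite word occurs infinitely often in $X_\infty$.
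\end{proposition}
\begin{proof}
Fix $k,m \geq 1$. By Lemma \ref{lem.reach}, applied to a high power of $\al$, the walk almost surely reaches a word with at least $k+m$ blocks. Write the first such word as $w \ot v$ with $\bl(w) = k$. Then $d(v) > m$, so all later steps spare $w$ with conditional probability at least $1-1/m$. Let $m \to \infty$. Almost surely, there is for every $k$ a word with $k$ blocks that is spared by all but finitely many steps. This proves the first statement.

Lemma \ref{lem.reach} applied to $u\al\al$, followed by Lemma \ref{lem.spare}, gives $\inf_x \nu_x(xu\partial I) > 0$ for every $u \in I$. Let $A \subset \partial I$ be either a single point, or the set of words in which a given word does not occur after a given position. It follows that $\nu_x(A)$ is bounded away from $1$ for $|x|$ large. Since $\nu_{X_n}(A) \to 1_A(X_\infty)$ almost surely, $A$ is negligible.
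\end{proof}

Recall that $B$ comes with a shift invariant measurable map $\bnd : I^\N \to B$. It identifies the measurable subsets of $B$ with the shift invariant Borel sets of paths, modulo null sets. Since $\mu$ is generating, all $\bP_x$ have the same invariant null sets. The map $\pi$ is defined by $\pi(\bnd (X_n)_n) = X_\infty$. It is an isomorphism if and only if every bounded harmonic function on $I$ has the form $x \mapsto \int \varphi \, d\nu_x$ with $\varphi$ bounded and measurable.

For $w \neq \eps$ with last letter $c$, put $B^c = \pi^{-1}(c\partial I)$ and $B_w = \pi^{-1}(wc\partial I)$.

\begin{lemma}\label{lem.concat}
There is a measure class preserving isomorphism $B^c \to B_w : b \mapsto wb$ such that $\bnd (wX_n)_n = w \bnd (X_n)_n$ almost surely on the event $X_\infty \in c\partial I$. On this event, $(wX_n)_n$ almost surely avoids any given invariant null set.
\end{lemma}
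\begin{proof}
For an invariant Borel set $A$ of paths that eventually lie in $I_w$, put $A' = \{(x_n) \mid (wx_n) \in A\}$. The map $A \mapsto A'$ is an isomorphism of $\sigma$-algebras onto the invariant Borel sets of paths that eventually lie in $cI$.

By the Markov property, $A'$ is null if and only if $\bP_v(A' \text{ and } X_n \in cI \text{ for all } n) = 0$ for all $v \in cI$. By the Markov property and Proposition \ref{prop.conv}, $A$ is null if and only if $\bP_{wv}(A \text{ and all steps spare } w) = 0$ for all $v \in cI$. These two probabilities are equal by Lemma \ref{lem.spare}. We get an isomorphism of the measure algebras of two standard measure spaces, and it is given by a point map.
\end{proof}

By construction, $\pi(wb) = w\pi(b)$ and $w'(wb) = (w'w)b$ almost everywhere, when the left hand sides are defined.

\section{Proof of Theorem \ref{thm.main}}

We construct the inverse of $\Theta_\mu$ in three steps.
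\begin{itemize}
\item Approximate harmonic elements by harmonic elements that only involve the first $k$ blocks of each word.
\item Show that the latter converge along almost every path.
\item Show that taking this limit is a $*$-isomorphism, and compute what it does to the actions.
\end{itemize}
The idea of combining spectral subspaces with limits along paths comes from the surjectivity proof in \cite[Section 4]{VV}. Spectral subspaces also underlie \cite{MN}.

For $a \in \ell^\infty(\cGh)$ and $w \neq \eps$, define $a_w : I \to \cL(H_w)$ by
$$a_w(x) = (\id \ot \psi_v)(a p_x) \;\;\text{if}\;\; x = w \ot v \in I_w \; , \qquad a_w(x) = 0 \;\;\text{if}\;\; x \notin I_w \; .$$
For $k \geq 1$, define the normal conditional expectation $\cE_k$ on $\ell^\infty(\cGh)$ by
$$\cE_k(a)p_x = \begin{cases} a p_x & \text{if}\;\; \bl(x) \leq k \; , \\ a_w(x) \ot 1 & \text{if}\;\; x \in I_w \;\;\text{with}\;\; \bl(w) = k \; . \end{cases}$$
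Its range is a von Neumann subalgebra $\cN_k$, and $\cN_k \subset \cN_{k+1}$.

\begin{lemma}\label{lem.commute}
The maps $\cE_k$ and $P_\mu$ commute.
\end{lemma}
\begin{proof}
Under the adjoint action, $\cL(H_x)$ is equivalent to $x \ot \overline{x}$. This is the multiplicity free sum of the representations $u \overline{u}$, where $u$ runs through the prefixes of $x$. If $x \in I_w$ with $\bl(w) = k$, the restriction of $\cE_k$ to $\cL(H_x)$ is an equivariant idempotent whose range is equivalent to $w \ot \overline{w}$. So, for every $x$, the map $\cE_k$ is the identity on the components $u\overline{u}$ with $\bl(u) \leq k$ and is zero on the others. Next,
\begin{equation}\label{eq.P}
P_\mu(a) p_x = \sum_y \mu(y) \sum_{z \subset x \ot y} (\id \ot \psi_y)\bigl(V(x \ot y,z) \, a p_z \, V(x \ot y,z)^*\bigr) \; .
\end{equation}
Each term is given by an equivariant map $\cL(H_z) \to \cL(H_x)$, which preserves the type of a component.
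\end{proof}

\begin{lemma}\label{lem.killed}
If $0 \leq a \leq 1$ and $x = w \ot v \in I_w$, then for all $n$,
$$0 \leq \bigl(P_\mu^n(a)\bigr)_w(x) - \bE_x\bigl[a_w(X_n) \; ; \; \text{steps $1,\ldots,n$ spare $w$}\bigr] \leq \frac{1}{d(v)} \; .$$
\end{lemma}
\begin{proof}
Consider a term of \eqref{eq.P} that corresponds to a step sparing $w$. Then $z = w \ot v'$ and we may take $V(x \ot y,z) = 1 \ot V(v \ot y,v')$. By \eqref{eq.trace}, this term contributes
$$\mu(y) \, \frac{d(v')}{d(v)d(y)} \, a_w(z) = \mu(y) \, \frac{d(z)}{d(x)d(y)} \, a_w(z)$$
to $(P_\mu(a))_w(x)$. The other terms are positive. This proves the first inequality for $n=1$, and iteration gives it for all $n$. Applying it to $1-a$ and using Lemma \ref{lem.spare}, we get the second one.
\end{proof}

The sets $B_w$ with $\bl(w) = k$ partition $B$. So we have von Neumann subalgebras
$$M^{(k)} = \prod_{\bl(w) = k} \rL^\infty(B_w) \ot \cL(H_w) \subset M \; .$$
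They increase with $k$ and their union is weakly dense; these sections define the measurable structure of the field.

Let $\cD_k$ be the set of $a \in \cN_k$ such that $a_w(X_n)$ converges almost surely for every $w$ with $\bl(w) = k$. Each limit is a function on $B$ that vanishes outside $B_w$. Together, the limits define an element $\Lambda(a) \in M^{(k)}$. Since $a \mapsto a_w(x)$ is multiplicative on $\cN_k$, the set $\cD_k$ is a unital $*$-algebra and $\Lambda : \cD_k \to M^{(k)}$ is a $*$-homomorphism. These maps are compatible with the inclusions $\cD_k \subset \cD_{k+1}$. They are also surjective. Indeed, given $m = (m_w) \in M^{(k)}$, extend each $m_w$ by zero to $B$, and put $ap_x = \bE_x[m_w(\bnd)] \ot 1$ for $x \in I_w$ and $ap_x = 0$ for $\bl(x) \leq k$. By martingale convergence, $\Lambda(a) = m$.

Fix a pointwise weak$^*$ limit point $\Phi$ of the maps $\frac{1}{n}\sum_{i=1}^n P_\mu^i$. It is a projection onto $\poisson$, and $a \cdot a' = \Phi(aa')$ for harmonic $a,a'$. Put $\cH_k = \poisson \cap \cN_k$. By Lemma \ref{lem.commute}, $\Phi(\cN_k) = \cH_k$. In particular, $\cH_k$ is a $*$-subalgebra of $\poisson$.

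\begin{proposition}\label{prop.level}
We have $\cH_k \subset \cD_k$, and $\Lambda$ restricts to a $*$-isomorphism $\cH_k \to M^{(k)}$ satisfying $\om_\infty \circ \Lambda = \epsh$.
\end{proposition}
\begin{proof}
Let $a \in \cH_k$ with $0 \leq a \leq 1$, and let $\bl(w) = k$. By Lemma \ref{lem.killed}, the sequence $a_w(X_n)$, replaced by $0$ from the first step that does not spare $w$, is a bounded supermartingale of positive matrices. So $a_w(X_n)$ converges almost surely on the event that all steps spare $w$, for every starting point in $I_w$. By the Markov property and Proposition \ref{prop.conv}, it converges almost surely. Thus $\cH_k \subset \cD_k$.

We claim that $\Lambda(\Phi(a)) = \Lambda(a)$ for all $a \in \cD_k$. We may assume that $0 \leq a \leq 1$. Put $f(x) = \bE_x[\lim_n a_w(X_n)]$. Lemmas \ref{lem.killed} and \ref{lem.spare} give
$$\|\Phi(a)_w(x) - f(x)\| \leq 2/d(v) \quad\text{for}\;\; x = w \ot v \in I_w \; .$$
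Along almost every path with boundary point in $B_w$, the right hand side tends to $0$, while $f(X_n) \to \lim_n a_w(X_n)$. This proves the claim.

The claim gives $\Lambda(\cH_k) = \Lambda(\cD_k) = M^{(k)}$ and $\Lambda(a \cdot a') = \Lambda(aa') = \Lambda(a)\Lambda(a')$ for $a,a' \in \cH_k$. Finally, for $a \in \cH_k$,
$$\om_\infty(\Lambda(a)) = \lim_n \bE_\eps[\psi_{X_n}(a p_{X_n})] = \lim_n \epsh(P_\mu^n(a)) = \epsh(a) \; .$$
Since $\epsh$ is faithful on $\poisson$, it follows that $\Lambda$ is injective on $\cH_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $a$ is harmonic, then $\cE_k(a) \in \cH_k$ by Lemma \ref{lem.commute}, and $\cE_k(a) \to a$ weakly$^*$. So $\bigcup_k \cH_k$ is weakly dense in $\poisson$. As $\Lambda$ preserves the faithful normal states, it extends to a $*$-isomorphism $\Lambda : \poisson \to M$. It intertwines $\cE_k$ with the state preserving conditional expectation onto $M^{(k)}$: this is clear on every $\cH_l$ and extends by normality. So, for all harmonic $a$ and all $w \neq \eps$,
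\begin{equation}\label{eq.limit}
\lim_n a_w(X_n) = (\id \ot \om_\xi)\bigl(\Lambda(a)_{\bnd(X_n)_n}\bigr) \quad\text{almost surely when}\;\; X_\infty = w \ot \xi \; .
\end{equation}
On $\cH_k$, the maps $a \mapsto a_w(x)$ with $\bl(w) = k$ are equivariant for the adjoint actions. Hence $\Lambda$ intertwines $\al_\cG$ with $\be_\cG$.

Define the action $\be_{\cGh} = (\id \ot \Lambda) \al_{\cGh} \Lambda^{-1}$. We check \eqref{eq.action}. Let $|y| > |x|$, let $c$ be the last letter of $y$, and put $V_s = V(x \ot y,s)$. Every $s \subset x \ot y$ ends with $c$. So $x \ot yv$ is the sum of the irreducible representations $s \ot v$ whenever $v \in cI$, and
$$\deh(a)(p_x \ot p_{yv}) = \sum_{s \subset x \ot y} (V_s \ot 1) \, a p_{sv} \, (V_s^* \ot 1) \; .$$
Let $a$ be harmonic and put $\widetilde{a} = \deh(a)(p_x \ot 1) \in \cL(H_x) \ot \poisson$. For $u \in cI$ and $v \in I_u$, we obtain
$$\widetilde{a}_{yu}(yv) = \sum_{s \subset x \ot y} (V_s \ot 1) \, a_{su}(sv) \, (V_s^* \ot 1) \; ,$$
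where on the left the subscript refers to the second tensor factor. Put $v = X_n$ and let $n \to \infty$. By Lemma \ref{lem.concat}, we can apply \eqref{eq.limit} to the paths $(yX_n)_n$ and $(sX_n)_n$. We find that, for $m = \Lambda(a)$ and almost every $b \in B_u$, both sides of \eqref{eq.action} have the same conditional expectation onto $\cL(H_x) \ot \cL(H_y) \ot \cL(H_u)$. Since $u \in cI$ is arbitrary, \eqref{eq.action} follows. It determines $\be_{\cGh}$, because the sets $B_y$ with $|y| > |x|$ cover $B$.

Finally, $\Theta_\mu(\Lambda(a)) = (\id \ot \epsh)\deh(a) = a$. So $\Theta_\mu = \Lambda^{-1}$.
\end{proof}

\begin{corollary}
The center of $\poisson$ is $\rL^\infty(B)$. As a von Neumann algebra, $\poisson$ does not depend on the generating measure $\mu$. It is isomorphic with
$$\rL^\infty([0,1]) \ovt \bigotimes_{x} \bigl(\cL(H_x),\psi_x\bigr)^{\ot \N} \; ,$$
where $x$ runs through the non-empty alternating words.
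\end{corollary}
\begin{proof}
The fibers of $M$ are factors. By Proposition \ref{prop.conv}, $B$ is non-atomic and, almost surely, every $x$ occurs infinitely often as a block. Sort the tensor factors of $M_{\pi(b)}$ by $x$ and then by order of appearance. This rearrangement depends measurably on $b$.
\end{proof}

\section{Renewal times and the proof of Theorem \ref{thm.base}(1)}

We cut the trajectory into independent pieces, as is customary for transient walks (see e.g.\ \cite{SZ}). This produces a random walk on a semigroup of words, without cancellation. We then use the conditional probabilities behind Kaimanovich's entropy criterion \cite{Ka}, and the observation of Forghani and Tiozzo \cite{FT} that the position of such a walk is determined by its limit and a single integer.

Let $S = \{\eps\} \cup (\al I \cap I \al)$. This monoid acts on $B^\al$ and on $\al \partial I$ by injective maps. Let $\bQ$ be $\bP_\al$ conditioned on the event that $X_n \in \al I$ for all $n$. By Lemma \ref{lem.exit}, $\bQ \leq 2 \bP_\al$. Under $\bQ$, call $n$ a \emph{renewal time} if $X_n = w\al$ with $w \in S$ and all later steps spare $w$. For $w = \eps$ the last condition is void, so $0$ is a renewal time.

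\begin{lemma}\label{lem.renewal}
We have $\liminf_n \bQ(n \text{ is a renewal time}) > 0$. Almost surely, the renewal times form an infinite sequence $0 = \tau_0 < \tau_1 < \cdots$, and $\tau_j/j$ converges to a finite constant $\tau$.

Write $X_{\tau_j} = Z_j \al$. Let $T$ be the map that discards the first $\tau_1$ steps of a trajectory and removes the prefix $Z_1$ from the remaining positions. Then $T$ preserves $\bQ$ and is ergodic. The image of a trajectory under $T^j$ is independent of its first $\tau_j$ steps.
\end{lemma}
\begin{proof}
Let $\gamma$ be a trajectory of length $n$ inside $\al I$, from $\al$ to $w\al$ with $w \in S$. If $n$ is a renewal time, let $\gamma'$ be the trajectory after time $n$, with the prefix $w$ removed. By Lemma \ref{lem.spare}, for every measurable $A$,
\begin{equation}\label{eq.renewal}
\bQ(\text{the walk begins with $\gamma$, $n$ is a renewal time, } \gamma' \in A) = \bP_\al(\gamma) \, \bQ(A) \; .
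\end{equation}
On this event, the renewal times after $n$ correspond to those of $\gamma'$. The renewal times before $n$ depend only on $\gamma$. Indeed, if $X_m = w'\al$ with $w' \in S$ and steps $m+1,\ldots,n$ spare $w'$, then $w\al \in w'\al I$, so every step that spares $w$ also spares $w'$. Thus the pieces between renewal times are independent and identically distributed, except that the sequence could a priori terminate.

Take $N,\delta$ from Lemma \ref{lem.reach} for $u = \al\al$. Summing \eqref{eq.renewal} over $\gamma$ and using Lemma \ref{lem.exit}, we see that every $n \geq N$ is a renewal time with probability at least $\delta/2$. If the sequence terminated or $\tau_1$ had infinite mean, the renewal times would almost surely have density zero. This contradicts the lower bound. The remaining statements follow, $T$ being the shift on the sequence of pieces.
\end{proof}

\begin{proposition}\label{prop.criterion}
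Suppose that $\pi$ is not an isomorphism. Then there is an $h > 0$ with the following property. For all sets $R_n \subset \N$ with $|R_n| \leq e^{hn}$, $\bQ$-almost surely only finitely many renewal times $n$ satisfy $\bl(X_n) \in R_n$.
\end{proposition}
\begin{proof}
All expectations are taken under $\bQ$. Put $\zeta = \bnd(X_n)_n$ and $\xi = \pi(\zeta) = X_\infty$. The law $\rho$ of $\zeta$ is equivalent to the restriction of $\eta$ to $B^\al$. Indeed, a non-null subset of $B^\al$ is hit with positive probability by a walk that starts in some $v \in \al I$ and stays in $\al I$, and by Lemma \ref{lem.reach}, $v$ can be reached from $\al$ inside $\al I$.

For $w \in S$, put $r(w,b) = \frac{d(w\rho)}{d\rho}(wb)$. This is positive and finite almost everywhere. Since $S$ acts by injective maps, $r(ww',b) = r(w,w'b) \, r(w',b)$. Let $\Pi_j$ be the value of $\bQ(Z_j = w \mid \zeta)$ at $w = Z_j$. We have $\zeta = Z_j (\zeta \circ T^j)$, where $\zeta \circ T^j$ has law $\rho$ and is independent of $Z_j$. Therefore
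$$\Pi_j = \bQ(Z_j = w) \; r(w,\zeta \circ T^j) \quad\text{on the event}\;\; Z_j = w \; .$$
Define $\Pi'_j$ in the same way, with $\xi$ in place of $\zeta$. The same formula holds, with the cocycle of $\pi_*\rho$. Since $Z_{j+1} = Z_j (Z_1 \circ T^j)$, the two cocycle identities give
$$\log(\Pi_j/\Pi'_j) = \sum_{i=0}^{j-1} \phi \circ T^i \quad\text{where}\quad \phi = \log(\Pi_1/\Pi'_1) \; .$$
Conditioning on $\zeta$ shows that $\bE[e^{-\phi}] \leq 1$. So $\bE[\phi]$ is well defined in $[0,\infty]$, and it vanishes only if $\phi = 0$ almost surely.

Assume that $\phi = 0$. Then $Z_j$ has the same conditional law given $\zeta$ as given $\xi$. Take a real $f \in \rL^\infty(B^\al)$, and put $G = f(\zeta) - \bE[f(\zeta) \mid \xi]$ and $g(w) = \int f(wb) \, d\rho(b)$. We get
$$\bE[G \, g(Z_j)] = \bE\bigl[G \; \bE[g(Z_j) \mid \zeta]\bigr] = \bE\bigl[G \; \bE[g(Z_j) \mid \xi]\bigr] = 0 \; .$$
By martingale convergence, $g(Z_j) \to f(\zeta)$. Hence $\bE[G^2] = \bE[G f(\zeta)] = 0$, and $\pi$ is an isomorphism over $\al\partial I$. By Lemma \ref{lem.concat}, it is an isomorphism over $w\al\partial I$ for every $w \in I\al$. These sets cover almost all of $\partial I$, contrary to our assumption on $\pi$.

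So we can choose $h > 0$ with $4 \tau h < \bE[\phi]$. Almost surely, for all large $j$, we have $\tau_j \leq 2\tau j$ and, by the ergodic theorem and because $\Pi_j \leq 1$, also $\Pi'_j \leq e^{-4\tau h j}$. Let $R'_j$ be the union of the $R_n$ with $1 \leq n \leq 2\tau j$. The word $Z_j$ consists of the first $\bl(X_{\tau_j}) - 1$ blocks of $\xi$. Given $\xi$, at most $|R'_j|$ values of $Z_j$ are thus compatible with $\bl(X_{\tau_j}) \in R'_j$, and
$$\bQ\bigl(\bl(X_{\tau_j}) \in R'_j \;\text{ and }\; \Pi'_j \leq e^{-4\tau h j}\bigr) \leq |R'_j| \, e^{-4\tau h j} \leq 2\tau j \, e^{-2\tau h j} \; .$$
The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.base}(1)]
Assume that $\pi$ is not an isomorphism and take $h$ from Proposition \ref{prop.criterion}. For the walk started in $\al$, write
$$\bl(X_n) = 1 + \Sigma_n - \Sigma'_n \quad\text{where}\quad \Sigma_n = \sum_{i=1}^n \bl(Y_i) \; .$$
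For all words, $\bl(x) + \bl(y) - 1 \leq \bl(xy) \leq \bl(x) + \bl(y)$. So the increments of $\Sigma'_n$ lie between $0$ and $1 + 2\bl([Y_n]_{K_n})$. By \eqref{eq.cancel}, $\bE_\al[\Sigma'_n] \leq 5n$.

Suppose that the law of $\bl(Y_1)$ is tame. Almost surely, $1 + \Sigma_n \leq e^{hn/2}$ for infinitely many $n$. If such an $n$ is large enough, there is a renewal time $m \in [n/2,n]$, and then $1 \leq \bl(X_m) \leq e^{hm}$. This contradicts the choice of $h$.

Suppose that $\bl(Y_1)$ has finite entropy. Write $H$ for entropy under $\bP_\al$. For every $r$,
$$H(\Sigma_n) \leq \log(nr+1) + n \, H\bigl(\bl(Y_1) 1_{\{\bl(Y_1) > r\}}\bigr) \; .$$
The last entropy tends to $0$ as $r \to \infty$, so $H(\Sigma_n) = o(n)$. The bound on its mean gives $H(\Sigma'_n) \leq 1 + \log(5n+1)$. Hence $H(\bl(X_n)) = o(n)$. The set $R_n = \{m \mid \bP_\al(\bl(X_n) = m) \geq e^{-hn}\}$ has at most $e^{hn}$ elements, and by Markov's inequality,
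$$\bQ(\bl(X_n) \notin R_n) \leq \frac{2 H(\bl(X_n))}{hn} \to 0 \; .$$
By Lemma \ref{lem.renewal}, the probability that $n$ is a renewal time with $\bl(X_n) \in R_n$ is bounded below for large $n$. So this happens infinitely often with positive probability, which is again a contradiction.
\end{proof}

\section{Stopped random walks and the proof of Theorem \ref{thm.base}(2)}

Following Chawla and Frisch \cite{CF}, we take for $\mu$ a mixture of laws obtained by stopping a nearest neighbor walk, so that the hitting measures do not change. Their stopping times come from a lamplighter quotient. Ours are read from a random table. The limit word carries no information on the stopping rule used in the first step. We show that the places where the late increments end inside that word do.

Let $\mu_0 = \frac{1}{2}(\delta_\al + \delta_\be)$, with hitting measures $\nu^0_x$, and put $\nu = \nu^0_\eps$. Let $g(u)$ be the probability that the $\mu_0$-walk started in $\eps$ visits $u$. For a letter $c$, this walk steps from $u$ to $uc$ with probability at least $1/4$ and from $uc$ to $ucc$ with probability $1/2$. So Lemma \ref{lem.spare} gives
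\begin{equation}\label{eq.nu}
\nu(uc\partial I) \geq \frac{g(u)}{16} \geq \frac{\nu(u \partial I)}{16} \; .
\end{equation}

Put $\ell_k = 2^{2^k}$, so that $\ell_{k+1} = \ell_k^2$. A \emph{table} $L$ assigns to each word $u$ of length $\ell_k$, for all $k \geq 1$, an integer $L(u)$ with $2\ell_k < L(u) \leq 3\ell_k$. In a \emph{random table}, these integers are independent and uniformly distributed. Given $L$ and $k \geq 1$, run the $\mu_0$-walk from $\eps$ until it first reaches a word $y$ with $|y| \geq \ell_k$ and $|y| = L([y]_{\ell_k})$. Let $\mu_k$ be the law of this word. By \eqref{eq.nu},
\begin{equation}\label{eq.muk}
\mu_k(uI) \leq g(u) \leq 8 \, \nu(u\partial I) \quad\text{for all}\;\; k \geq 0 , \; u \in I \; .
\end{equation}

\begin{lemma}\label{lem.same}
Let $\mu = \sum_{k \geq 0} \theta_k \mu_k$ be a convex combination with $\theta_0 > 0$. Then $\mu$ is generating, and its hitting measures satisfy $\sum_y \mu_k(y) \nu_y = \nu$ for all $k$.
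\end{lemma}
\begin{proof}
Since $\mu_0$ is generating, so is $\mu$. Let $f$ be a bounded $\mu_0$-harmonic function on $I$. By coassociativity, $y \mapsto (\psi_x \ot \psi_y)\deh(f)$ is $\mu_0$-harmonic for every $x$. Optional stopping gives $P_{\mu_k}(f) = f$ for all $k$, and hence $P_\mu(f) = f$.

Apply this to $f(x) = \int \varphi \, d\nu^0_x$ with $\varphi$ continuous on $\partial I$. By Lemma \ref{lem.spare} for $\mu_0$, we have $f(x_n) \to \varphi(\xi)$ whenever $x_n \to \xi \in \partial_0 I$. Proposition \ref{prop.conv} for $\mu$ then gives $f(x) = \int \varphi \, d\nu_x$. So $\nu_x = \nu^0_x$, and the lemma follows by evaluating $P_{\mu_k}(f) = f$ at $\eps$.
\end{proof}

We now describe where increments can end inside a given $\xi \in \partial I$. There are two kinds of \emph{moves} from a position $s \in \N$.
\begin{itemize}
\item The \emph{unit move} leads to $s+1$ and has cost $1$.
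\item A \emph{jump} is a triple $(k,a,j)$, consisting of a \emph{level} $k \geq 1$, a word $a$ with $|a| \leq \ell_k/2$ and an integer $0 \leq j \leq \ell_k/2$. It \emph{reads} the word $u = [a[\xi]^s]_{\ell_k}$, leads to $s + L(u) - |a| - j$, and has cost $k + |a| + j$.
\end{itemize}
A jump models an increment that lost the prefix $a$ and its last $j$ letters by cancellation. A jump of level $k$ advances by more than $\ell_k$ and at most $3\ell_k$. The sum of $8^{-\text{cost}}$ over all moves is at most $\frac{1}{8} + \frac{1}{7} \cdot \frac{4}{3} \cdot \frac{8}{7} < \frac{1}{2}$. So at most $8^N$ non-empty sequences of moves have total cost at most $N$.

A \emph{route} is a finite sequence of moves, starting from position $0$ with a jump for which $a = \eps$. Let $0 = s_0 < s_1 < \cdots$ be its positions and put $\kappa = 1/100$. The route is \emph{cheap} if, for every $i \geq 1$, its first $i$ moves cost at most $\kappa \log_2 \max(s_1,s_{i-1})$. Denote by $D_J(\xi,L)$ the set of endpoints of cheap routes whose first jump has level $J$.

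\begin{lemma}\label{lem.disjoint}
Let $\xi$ have law $\nu$ and let $L$ be an independent random table. The probability that $D_J(\xi,L)$ meets $D_{J+1}(\xi,L)$ tends to $0$ as $J \to \infty$.
\end{lemma}
\begin{proof}
By \eqref{eq.nu}, the subwords of $\xi$ of length $r$ at two given distinct positions coincide with probability at most $(15/16)^r$, even if they overlap. Outside a set whose measure tends to $0$ as $J \to \infty$, the word $\xi$ thus has the following property: for every $k > J$, its subwords of length $\ell_k/2$ at the positions $0,\ldots,2\ell_k^2$ are distinct. Fix such a $\xi$ and assume that $J$ is large.

Call $t \in D_J(\xi,L)$ and $t' \in D_{J+1}(\xi,L)$ a \emph{close pair} if $|t-t'| \leq \log_2 \max(t,t')$. Suppose that there is a close pair and take one with $t+t'$ minimal. Let $\gamma,\gamma'$ be corresponding cheap routes, and let $k > J$ be the highest level occurring in either of them.

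We have $t \leq 3\ell_k \kappa \log_2 t \leq \ell_k \sqrt{t}$, and the same for $t'$. So $t,t' \leq \ell_k^2$, and both routes cost at most $N_k = 2\kappa \log_2 \ell_k$. In each route, the moves other than jumps of level $k$ advance by at most $3 N_k \sqrt{\ell_k}$ in total. Put
$$r_k = 3N_k \sqrt{\ell_k} + 2 \log_2 \ell_k \; .$$
As $J$ is large, $2r_k + 1 \leq \ell_k^{2/3}$. Since $\max(t,t') > \ell_k > r_k$, both routes contain a jump of level $k$. Their last jumps of level $k$ end at distance at most $r_k$ from each other.

We claim that the jumps of level $k$ in $\gamma$ and $\gamma'$ all read different words. Suppose that $(k,a,j)$ from position $s$ and $(k,a',j')$ from position $s'$ read the same word. Its second half occurs in $\xi$ at the positions $s - |a| + \ell_k/2$ and $s' - |a'| + \ell_k/2$. So $s - |a| = s' - |a'|$. In particular, $|s-s'| \leq \ell_k/2$, and the two jumps cannot belong to the same route. We distinguish three cases.
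\begin{itemize}
\item We cannot have $s = s' = 0$, since the first jumps have different levels.
\item If $s = 0 < s'$, then $a = \eps$ and $s' = |a'| \leq \kappa \log_2 s'$, which is absurd. The case $s' = 0 < s$ is the same.
\item If $s,s' > 0$, then $|s-s'| \leq \max(|a|,|a'|) \leq \kappa \log_2 \max(s,s')$. So $s,s'$ form a close pair, contrary to minimality.
\end{itemize}
This proves the claim.

Cut both routes after their last jump of level $k$. We have shown that, if a close pair exists, then there are $k > J$ and two sequences of moves of cost at most $N_k$ with the following properties. Their endpoints differ by at most $r_k$, and the second sequence ends with a jump of level $k$ reading a word that no other move of either sequence reads.

Fix $k$ and the two sequences. Perform the first and then the second, revealing the values of $L$ as they are needed. If the last jump reads a new word, its endpoint is conditionally uniform on $\ell_k$ integers. So the event just described has probability at most $(2r_k+1)/\ell_k \leq \ell_k^{-1/3}$. There are at most $8^{2N_k} = \ell_k^{12\kappa}$ pairs of sequences. A close pair therefore exists with probability at most $\sum_{k > J} \ell_k^{-1/5}$.
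\end{proof}

For any trajectory, the number of letters of $X_n$ that are never cancelled afterwards is
$$t_n = \min_{i \geq n} \, (|X_i| - K_{i+1}) \; .$$

\begin{lemma}\label{lem.cheap}
There is a universal constant $C_1$ with the following property. Let $\theta$ be a probability measure on $\N$ with $\theta_0 > 0$ and $\sum_k k\theta_k < 1$, such that independent $k_i$ with law $\theta$ satisfy
\begin{equation}\label{eq.growth}
\liminf_n \frac{1}{n} \max_{i \leq n} \log_2 \ell_{k_i} > C_1 \quad\text{almost surely.}
\end{equation}
Consider the walk from $\eps$ whose first increment has law $\mu_J$ and whose other increments have law $\sum_k \theta_k \mu_k$. For all large $J$ and all tables $L$, with probability at least $9/10$, we have $t_n \in D_J(X_\infty,L)$ for all $n \geq 1$.
\end{lemma}
\begin{proof}
Put $k_1 = J$, let $k_2,k_3,\ldots$ be independent with law $\theta$, and draw $Y_i$ from $\mu_{k_i}$. By \eqref{eq.nu}, each letter of a $\nu$-random word repeats the previous one with conditional probability at least $1/16$. So \eqref{eq.cancel} and \eqref{eq.muk} give, for $r \geq 1$,
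$$\bP(K_i \geq r \mid \text{the past}) \leq 8 \sum_{|u| = r} \nu(u\partial I) \, 2^{1-\bl(u)} \leq 8 \, (31/32)^{r-1} \; .$$
By the exponential Chebyshev inequality, $\bP(\sum_{i \leq n} K_i > C_0 n) \leq 2^{-n}$ for a universal $C_0 \geq 1$. Put $C_2 = 2 + 18 C_0$ and $C_1 = 4C_2/\kappa$.

Condition \eqref{eq.growth} forces $\sum_k \theta_k \ell_k = \infty$. Using the law of large numbers, we find $n_0 \geq 2$, independent of $J$ and $L$, such that with probability at least $9/10$, for all $n \geq n_0$,
$$\sum_{i \leq n} K_i \leq C_0 n \; , \quad\; \sum_{i=2}^n k_i \leq n \; , \quad\; \sum_{n/2 < i \leq n} \ell_{k_i} > 8 C_0 n \; , \quad\; \max_{2 \leq i \leq n} \ell_{k_i} \geq 2^{C_1 n} \geq 3 C_0 n \; .$$
We work on this event. Take $J$ so large that $\ell_J \geq 6 C_0 n_0$ and $J + C_2 n_0 \leq \frac{\kappa}{2} \log_2 \ell_J$.

Write $Y_i = a_i m_i a'_i$, where $a_i$ is cancelled at step $i$, $a'_i$ is cancelled at later steps, and $m_i$ is never cancelled. Then $X_\infty = m_1 m_2 \cdots$ and $t_n = |m_1 \cdots m_n|$. Put $e_i = |a_i| + |a'_i|$.

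Let $n \geq n_0$ and $l \geq 2n$. Since $|Y_i| \geq \ell_{k_i}/2$, the increments $Y_i$ with $l/2 < i \leq l$ contain more than $4C_0 l \geq 2\sum_{i \leq l+1} K_i$ letters. One of these letters survives step $l+1$, so that step cancels no letter of $Y_1,\ldots,Y_n$. It follows that $\sum_{i \leq n} |a'_i| \leq \sum_{i \leq 2n} K_i$. Hence
\begin{equation}\label{eq.errors}
\sum_{i \leq n} e_i \leq 3 C_0 \max(n,n_0) \quad\text{for all}\;\; n \; .
\end{equation}

We translate the steps into moves along $X_\infty$. If $k_i \geq 1$ and $e_i \leq \ell_{k_i}/2$, then $|a_i m_i| \geq \ell_{k_i}$. The jump $(k_i,a_i,|a'_i|)$ from $t_{i-1}$ then reads the first $\ell_{k_i}$ letters of $Y_i$ and leads to $t_i$. Otherwise, we go from $t_{i-1}$ to $t_i$ by $|m_i| \leq 1 + 6e_i$ unit moves. In both cases the cost is at most $1 + k_i + 6e_i$. The first step is a jump of level $J$ with $a_1 = \eps$, and $t_1 \geq \ell_J$.

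By \eqref{eq.errors}, the first $n+1$ steps cost at most $J + C_2 \max(n+1,n_0)$. For $1 \leq n < n_0$, this is at most $\kappa \log_2 t_1$. For $n \geq n_0$, we have $t_n \geq 2 \cdot 2^{C_1 n} - 3C_0 n \geq 2^{C_1 n}$, and the cost is at most
$$J + 2C_2 n \leq \frac{\kappa}{2} \log_2 t_1 + \frac{\kappa}{2} C_1 n \leq \kappa \log_2 t_n \; .$$
Every move belonging to step $n+1$ starts from a position $\geq t_n$. So the route leading to each $t_n$ is cheap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.base}(2)]
We may assume that $\sigma(t,\infty) \leq (\log t)^{-1/2}$ for large integers $t$. Indeed, a measure $\sigma'$ with that tail is not tame, by Lemma \ref{lem.tame}. Realize $\sigma$ and $\sigma'$ as non-decreasing functions of one uniform random variable and take their minimum. Its partial maxima are the minima of the partial maxima for $\sigma$ and $\sigma'$, so its law is not tame.

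Let $\lambda$ be the maximum of $r$ independent variables with law $\sigma$. For $r$ large enough, independent copies of $\lambda$ satisfy $\liminf_n \frac{1}{n} \log_2 \max_{i \leq n} \lambda_i > 2C_1$ almost surely. Fix $k_0 \geq 1$. Let $k$ be the largest integer $\geq k_0$ with $3\ell_k \leq \lambda$, and put $k=0$ if there is none. Let $\theta$ be the law of $k$. When $k \neq 0$ we have $\lambda < 3\ell_k^2$, so \eqref{eq.growth} holds. The bound on the tail of $\sigma$ gives $\bP(\lambda > \ell_j) = O(2^{-j/2})$. So for $k_0$ large enough, $\sum_k k\theta_k < 1$, and in particular $\theta_0 > 0$. For every table, $\mu = \sum_k \theta_k \mu_k$ satisfies
$$\mu\{|x| > t\} \leq \bP(\lambda > t) \leq r \, \sigma(t,\infty) \quad\text{for}\;\; t \geq 1 \; .$$

Take $J$ so large that Lemma \ref{lem.cheap} applies to $J$ and $J+1$, and that the probability in Lemma \ref{lem.disjoint} is at most $1/10$. By Fubini's theorem, we can fix a table $L$ such that
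$$\nu\{\xi \mid D_J(\xi,L) \cap D_{J+1}(\xi,L) \neq \emptyset\} \leq 1/10 \; .$$
For the corresponding $\mu$, put
$$f(x) = \bP_x\bigl(t_n \in D_J(X_\infty,L) \text{ for all large } n\bigr) \; .$$
The event is invariant under the shift of trajectories, so $f$ is $\mu$-harmonic. By Lemma \ref{lem.cheap}, $\sum_y \mu_J(y) f(y) \geq 9/10$. If instead the first increment has law $\mu_{J+1}$, then $X_\infty$ has law $\nu$ by Lemma \ref{lem.same}, and all $t_n$ lie in $D_{J+1}(X_\infty,L)$ with probability at least $9/10$. Hence $\sum_y \mu_{J+1}(y) f(y) \leq 2/10$.

If $f$ had the form $x \mapsto \int \varphi \, d\nu_x$, both sums would equal $\int \varphi \, d\nu$ by Lemma \ref{lem.same}. So $\pi$ is not an isomorphism. Finally, $(1 - 1/r)\delta_\eps + \mu/r$ is generating, has the same harmonic functions and hitting measures as $\mu$, and has the required tail.
\end{proof}

\section{Appendix: growth of partial maxima}

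The minimal growth of partial maxima is described in general by a series criterion of Klass \cite{Kl}. We include a direct proof of the special case that we use.

\begin{lemma}\label{lem.tame}
If $\sigma(t,\infty) = o(\log\log\log t/\log t)$, then $\sigma$ is tame. If there is a $c > 0$ such that $\sigma(t,\infty) \geq c \log\log\log t/\log t$ for all large $t$, then $\sigma$ is not tame.
\end{lemma}
\begin{proof}
In the first case, fix $\veps > 0$ and put $n_m = (m!)^2$ and $s_m = \sigma(e^{\veps n_m},\infty)$. Then $n_m s_m = o(\log m)$. The events
$$\{\lambda_i \leq e^{\veps n_m} \text{ for all } n_{m-1} < i \leq n_m\}$$
are independent and have probability $m^{-o(1)}$. So almost surely, infinitely many of them occur. Moreover, $\sum_m n_{m-1} s_m < \infty$. So almost surely, for all large $m$, we have $\lambda_i \leq e^{\veps n_m}$ for all $i \leq n_{m-1}$. Since $\veps$ is arbitrary, $\sigma$ is tame.

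In the second case, for large $n$,
$$\bP\bigl(\max_{i \leq n} \lambda_i \leq e^{cn/2}\bigr) \leq \exp\bigl(-n \, \sigma(e^{cn/2},\infty)\bigr) \leq \bigl(\log(cn/2)\bigr)^{-2} \; .$$
This is summable along the powers of $2$. By the Borel--Cantelli lemma and monotonicity, almost surely $\max_{i \leq n} \lambda_i \geq e^{cn/4}$ for all large $n$.
\end{proof}

\end{document}
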